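\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{prob}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Periodic trees and rigidity of almost-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study universal covers of finite metric graphs up to almost-isometry, a problem raised by Lafont, Schmidt and Van Limbeek. In each rank, we show that there is a finite list of rational linear maps such that the edge lengths of any two graphs with almost-isometric universal covers are related by a map from the list. Almost-isometry classes are therefore uniformly finite. On an open dense subset of Outer space, the almost-isometry class of the universal cover determines the graph up to isometry. We obtain the same statements for the bi-Lipschitz classification of dust-like self-similar sets defined by a bounded number of maps. Finally, we show that the gap phenomenon for quasi-isometry constants, known for surfaces, fails at every periodic tree.
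\end{abstract}

\maketitle

\section{Introduction}

By a \emph{graph} we mean a finite connected graph $G$ whose vertices have valence at least three. Loops and multiple edges are allowed, and the \emph{rank} of $G$ is its first Betti number. Assigning a length $\ell_e>0$ to each edge turns the universal cover into a \emph{periodic tree} $T(G,\ell)$. All periodic trees are quasi-isometric. We ask when two of them are \emph{almost-isometric}, that is, quasi-isometric with multiplicative constant $1$.

One invariant is the volume entropy. For universal covers of closed negatively curved surfaces, Lafont, Schmidt and Van Limbeek \cite{LSL} showed that there is no other, so that almost-isometry classes are hypersurfaces in the space of metrics. They posed the corresponding problem for periodic trees. Our first result shows that here the relation is governed by finitely many linear identities.

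\begin{thm}\label{thm:main}
Let $G,G'$ be graphs with edge sets $E,E'$. There are finitely many subspaces $D_j\subseteq\R^E$ and injective linear maps $\Phi_j:D_j\to\R^{E'}$, all defined over $\Q$, with the following property. Suppose that positive length vectors $\ell,\ell'$ satisfy one of these conditions:
\begin{enumerate}
\item $T(G,\ell)$ and $T(G',\ell')$ are almost-isometric.
\item $\ell$ and $\ell'$ are rational, and the two trees have the same entropy.
\end{enumerate}
Then $\ell\in D_j$ and $\ell'=\Phi_j(\ell)$ for some $j$.
\end{thm}

No equivariance is assumed, and the list does not depend on the additive constant of the almost-isometry.

\begin{cor}\label{cor:finite}
For each $r$ there is a number $N(r)$ such that, up to isometry, at most $N(r)$ metric graphs of rank $\leq r$ have universal cover almost-isometric to a given tree.
\end{cor}

Graphs with the same rank and the same total length can have universal covers that are almost-isometric but not isometric (see Section \ref{sec:conclusion}). Our next result confines such examples to finitely many hyperplanes.

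\begin{thm}\label{thm:rigid}
Let $G$ be a trivalent graph of rank $r$. There are finitely many rational hyperplanes in $\R^E$ such that the following holds for every positive $\ell$ outside of them. If $(G',\ell')$ has rank $\leq r$ and $T(G',\ell')$ is almost-isometric to $T(G,\ell)$, then $(G',\ell')$ is isometric to $(G,\ell)$. When $\ell$ and $\ell'$ are rational, equality of entropies is enough.
\end{thm}

Thus rigidity holds on an open dense subset of Outer space. The last sentence says that, among the metrics on $G$ with integer lengths at most $n$, all but a proportion $O(1/n)$ are recognized by their entropy alone.

The same method applies to the problem of Cooper--Pignataro \cite{CP} and Falconer--Marsh \cite{FM} on the bi-Lipschitz classification of \emph{dust-like} self-similar sets. These are the compact sets that are disjoint unions of finitely many similar copies of themselves.

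\begin{thm}\label{thm:dust}
Let $m,m'\geq2$. There are finitely many subspaces $D_j\subseteq\R^m$ and injective linear maps $\Phi_j:D_j\to\R^{m'}$, defined over $\Q$, with the following property. If dust-like self-similar sets with ratios $(r_1,\dots,r_m)$ and $(r'_1,\dots,r'_{m'})$ are bi-Lipschitz equivalent, then for some $j$
$$(\log r'_1,\dots,\log r'_{m'})=\Phi_j(\log r_1,\dots,\log r_m).$$
If $m'\leq m$, then every $\Phi_j$ with $D_j=\R^m$ is a permutation of the coordinates.
\end{thm}

For $m=m'=2$, Rao, Ruan and Wang \cite{RRW} found the list explicitly: apart from permutations, it consists of the pairs $(\lambda^5,\lambda)$ and $(\lambda^3,\lambda^2)$. For general $m$ they proved rigidity for multiplicatively independent ratios, a hypothesis that removes a countable dense family of hyperplanes. Theorem \ref{thm:dust} shows that finitely many of these suffice. Other earlier results treat certain sets with three maps \cite{LRW}, coplanar ratios \cite{RZ}, and commensurable ratios \cite{XX1}.

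Our last application concerns the infimum $\mu(X_1,X_2)$ of the multiplicative constants of quasi-isometries $X_1\to X_2$. For periodic CAT($-1$) planes, $\mu=1$ implies that the spaces are almost-isometric, and it is asked in \cite{LSL} whether this can fail for other spaces. That it can is close to the ``nearly Lipschitz'' equivalences of \cite{FM}. For trees it almost always fails.

\begin{cor}\label{cor:gap}
Let $(G,\ell)$ have rank $r$. Every metric graph $(G',\ell')$ of rank $r$ with the same entropy satisfies $\mu\big(T(G,\ell),T(G',\ell')\big)=1$. In this $(3r-4)$-dimensional family, the infimum is attained for at most $N(r)$ graphs.
\end{cor}

Theorem \ref{thm:main} is a necessary condition: we do not decide which points of the proper subspaces $D_j$ give almost-isometric pairs. Nor do we settle the conjecture of \cite{LSL} on manifolds of dimension $\geq3$.

The paper is organized as follows. Section \ref{sec:background} sets up a common framework for trees and self-similar sets, states the theorem of Bombieri and Zannier on which we rely, and deduces the corollaries. In Section \ref{sec:deform} we show that an equivalence of boundaries survives any change of lengths that respects their rational linear relations. Section \ref{sec:finite} proves Theorem \ref{thm:main} and the first part of Theorem \ref{thm:dust}. Section \ref{sec:rigid} proves the rigidity statements, and Section \ref{sec:conclusion} contains examples and questions.

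\section{Background material}\label{sec:background}

\subsection{Boundaries as shift spaces}

A \emph{system} is a finite alphabet $\A$ together with an irreducible $0$--$1$ matrix $(A_{ab})$ having at least two ones in each row. We say that $b$ \emph{may follow} $a$ if $A_{ab}=1$, and we only consider words and sequences that obey this rule. Let $\Sigma$ be the set of one-sided infinite sequences, and $[w]\subseteq\Sigma$ the cylinder of those beginning with the word $w$. Write $x\wedge y$ for the longest common prefix of $x$ and $y$.

For $\ell\in\R^{\A}$, let $|w|_\ell$ be the sum of $\ell$ over the letters of $w$. If $\ell$ is positive, then
$$d_\ell(x,y):=e^{-|x\wedge y|_\ell}$$
is a metric on $\Sigma$, in which $[w]$ has diameter $e^{-|w|_\ell}$. We use two kinds of systems, each with a space $L\subseteq\R^{\A}$ of allowed length vectors.

\begin{itemize}
\item For a graph $G$, the letters are the oriented edges, and $\bar a$ denotes the reverse of $a$. The letter $b$ may follow $a$ if $b$ starts where $a$ ends and $b\neq\bar a$. This matrix is irreducible (see \cite{KN}). Here $L=\R^E$ is the subspace where $\ell_a=\ell_{\bar a}$. The boundary of $T(G,\ell)$, with the canonical visual metric based at a vertex, is a clopen subset of $(\Sigma,d_\ell)$.
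\item For a dust-like self-similar set with ratios $r_1,\dots,r_m$, take the full shift on $m$ letters, $L=\R^m$, and $\ell_i=-\log r_i$. The set is bi-Lipschitz equivalent to $(\Sigma,d_\ell)$.
\end{itemize}

We always consider two systems, and mark the objects belonging to the second with a prime.

\begin{dfn}
Positive vectors $\ell\in L$ and $\ell'\in L'$ are \emph{equivalent} if some nonempty clopen subset of $(\Sigma,d_\ell)$ is bi-Lipschitz homeomorphic to a clopen subset of $(\Sigma',d_{\ell'})$.
\end{dfn}

Two periodic trees are almost-isometric if and only if their boundaries are bi-Lipschitz homeomorphic \cite{BS}. In particular, their length vectors are then equivalent.

\subsection{Entropy}

For $\ell\in\R^\A$, let $\rho(\ell)$ be the spectral radius of the matrix
$$M(\ell)_{ab}:=A_{ab}\,e^{-\ell_b}.$$
By the Perron--Frobenius theorem it is a simple eigenvalue, so $\rho$ is real-analytic on all of $\R^\A$. For positive $\ell$, the function $t\mapsto\rho(t\ell)$ has negative derivative and decreases from $\rho(0)\geq2$ to $0$. The \emph{entropy} $h(\ell)$ is the unique $h>0$ with $\rho(h\ell)=1$. It is real-analytic and homogeneous of degree $-1$. For a graph it is the volume entropy of $T(G,\ell)$; see \cite{KN}.

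Let $h=h(\ell)$, and choose a positive vector $\pi$ with $M(h\ell)\pi=\pi$. The formula
$$\nu[w]:=e^{-h|w|_\ell}\,\pi_a\qquad(a\text{ the last letter of }w)$$
defines a measure on $\Sigma$. Prefixing a word $u$ to a set of sequences that may follow it multiplies the measure of the set by $e^{-h|u|_\ell}$. Since $\nu$ is Ahlfors $h$-regular, every nonempty clopen set has Hausdorff dimension $h$. Hence equivalent vectors have equal entropy.

\subsection{Sparse polynomials and the work of Bombieri--Zannier}

The following was conjectured by Schinzel. It is proved in the appendix to \cite{Sc}, and in a more general form in \cite[Theorem 1.6]{BMZ}.

\begin{thm}[Bombieri--Zannier]\label{thm:BZ}
Let $P,P'\in\Q[x_1,\dots,x_d]$ be coprime. There is a constant $B$ with the following property. Suppose that $u\in\Z^d$, that $\tau\in\mathbb C^*$ is not a root of unity, and that
$$P(\tau^{u_1},\dots,\tau^{u_d})=P'(\tau^{u_1},\dots,\tau^{u_d})=0.$$
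Then $b\cdot u=0$ for some $b\in\Z^d$ with $0<\max_i|b_i|\leq B$.
\end{thm}

\subsection{Proof of Corollaries \ref{cor:finite} and \ref{cor:gap}}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
A graph of rank $\leq r$ has at most $3r-3$ edges, so there are finitely many of them. Let $N(r)$ be the total number of maps that Theorem \ref{thm:main} provides for all pairs of such graphs. If $(G,\ell)$ has universal cover in the given class, then every other such metric graph has the form $(G',\Phi_j(\ell))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The last assertion is Corollary \ref{cor:finite}. For the first, let $T$ be a periodic tree of entropy $h$, and let $T_n$ be the rooted $n$-ary tree with edges of length $(\log n)/h$. It suffices to find quasi-isometries $T_n\to T$ whose multiplicative constants tend to $1$.

Root $T$ at a vertex $o$, and order the children $v_1,\dots,v_k$ of each vertex $v$. A \emph{block with apex $v$} is the union of the shadows in $\partial T$ of $v_j,\dots,v_k$, for some $j<k$. Its measure is comparable to $e^{-h\,d(o,v)}$. It splits into two blocks, the shadow of $v_j$ and the remainder. Each has at least a fixed fraction $c>0$ of the measure.

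Divide a block $U$ into $n$ blocks by repeatedly splitting a piece of largest measure. At each stage the smallest piece has at least $c$ times the measure of the largest. So the final pieces have measure between $c\,\nu(U)/n$ and $\nu(U)/(cn)$, and their apexes lie at distance $(\log n)/h+O(1)$ from the apex of $U$. Starting from $\partial T$ and iterating, we attach a block to every vertex $x$ of $T_n$. Let $F(x)$ be its apex.

If $x$ is an ancestor of $y$, then $F(x)$ is an ancestor of $F(y)$, and
$$d(F(x),F(y))=\big(1+O(1/\log n)\big)\,d(x,y).$$
If neither of $x,y$ is an ancestor of the other, let $z$ be their last common ancestor, with children $x_1$ and $y_1$ leading to them. The blocks of $x_1$ and $y_1$ are disjoint. So the last common ancestor of $F(x)$ and $F(y)$ is no deeper than the deeper of $F(x_1)$ and $F(y_1)$, and lies within $O(\log n)$ of $F(z)$. The displayed estimate therefore holds for all $x,y$, up to an additive error $O(\log n)$. Finally, every ray from $o$ meets the image of $F$ at intervals of length $O(\log n)$, so $F$ is coarsely onto.
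\end{proof}

\section{Equivalence depends only on rational relations}\label{sec:deform}

This section is devoted to the following statement.

\begin{prop}\label{prop:deform}
Suppose that $\ell$ and $\ell'$ are equivalent, and let $V\subseteq L\times L'$ be the smallest subspace defined over $\Q$ that contains $(\ell,\ell')$. Then $k$ and $k'$ are equivalent for every positive $(k,k')\in V$.
\end{prop}

The idea of passing to a map that multiplies measure by a constant is due to Cooper and Pignataro \cite{CP}. It was developed by Xi and Ruan \cite{XR}; see \cite{Ga} for a graph-directed version. Its use for comparing the lengths of words underlies the matchable condition of \cite{RRW} and the growth invariant of \cite{RZ}. We give a complete argument in our setting.

\begin{proof}
Until Step 4, words in the two systems are measured with $\ell$ and $\ell'$ respectively, and we omit the subscripts. Let $h$ be the common entropy, and let $f_0$ be an $e^C$-bi-Lipschitz homeomorphism between nonempty clopen sets.

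\smallskip
\emph{Step 1: a family of maps closed under magnification.} Let $w$ be a nonempty word, $s\in\R$, and $f:[w]\to\Sigma'$. Call $(w,s,f)$ \emph{controlled} if
\begin{enumerate}[(i)]
\item $\big|\,|f(x)\wedge f(y)|-|x\wedge y|-s\,\big|\leq C$ for all distinct $x,y\in[w]$;
\item whenever $x\in[w]$ and $z\in\Sigma'$ satisfy $|z\wedge f(x)|>|w|+s+C$, we have $z\in f[w]$.
\end{enumerate}
The image of $f_0$ is clopen, so $(w,0,f_0)$ is controlled for every small enough cylinder $[w]$ in its domain. Define the \emph{density} of a controlled triple by
$$\delta(w,s,f):=e^{hs}\,\frac{\nu'(f[w])}{\nu[w]}.$$

The restriction of a controlled triple to a subcylinder $[w_1]$, with the same $s$, is controlled. Indeed, suppose $x\in[w_1]$ and $|z\wedge f(x)|>|w_1|+s+C$. Then $z=f(y)$ by (ii), and (i) gives $y=x$ or $|x\wedge y|>|w_1|$. So $y\in[w_1]$.

Given a controlled triple, write $w=ua$ with $a$ a letter, and let $w'$ be the longest common prefix of the elements of $f[w]$. Taking minima over $x,y$ in (i) gives
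\begin{equation}\label{eq:prefix}
\big|\,|w'|-|w|-s\,\big|\leq C.
\end{equation}
The \emph{magnification} of $(w,s,f)$ is the triple $(a,\hat s,\hat f)$ defined by
\begin{equation}\label{eq:magnify}
f(ux)=w'\hat f(x),\qquad \hat s=s+|u|-|w'|.
\end{equation}
By \eqref{eq:prefix} we have $|\ell_a+\hat s|\leq C$. The magnification clearly satisfies (i). If $|z\wedge\hat f(x)|>\ell_a+\hat s+C\geq0$, then $z$ and $\hat f(x)$ have the same first letter. Hence $w'z\in\Sigma'$, and (ii) for $\hat f$ follows from (ii) for $f$. By the scaling property of $\nu$ and $\nu'$, magnification preserves density.

\smallskip
\emph{Step 2: a map of maximal density.} Let $\mathcal F$ be the set of controlled triples $(a,s,f)$ with $a$ a letter and $|\ell_a+s|\leq C$. It is nonempty by Step 1. By (ii), each image $f[a]$ is a union of cylinders of words that are minimal subject to having length $>2C$. So only finitely many images occur, and
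\begin{equation}\label{eq:ratios}
\text{the ratio }\nu'(f[a])/\nu[a]\text{ takes finitely many values on }\mathcal F.
\end{equation}

Take a sequence in $\mathcal F$ whose densities tend to the supremum. After passing to a subsequence, the letters and the images are constant, the numbers $s$ converge, and by Arzel\`a--Ascoli the maps converge uniformly. The limit has the same image and satisfies (i). It satisfies (ii) because the inequality there is strict. We obtain $(a,s,f)\in\mathcal F$ of maximal density $\delta_0$.

Each restriction of this triple has density at most $\delta_0$, because its magnification lies in $\mathcal F$. But $\delta_0$ is the $\nu$-weighted average of the densities over any partition of $[a]$ into cylinders. Hence every restriction has density exactly $\delta_0$.

\smallskip
\emph{Step 3: finitely many length differences.} Let $w$ be any word beginning with $a$, and let $w'$ be the longest common prefix of $f[w]$. The magnification of $(w,s,f)$ lies in $\mathcal F$ and has density $\delta_0$. By \eqref{eq:ratios}, there are only finitely many possibilities for $\hat s$. By \eqref{eq:magnify}, the numbers
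$$|w|_\ell-|w'|_{\ell'}$$
therefore form a finite set as $w$ varies.

\smallskip
\emph{Step 4: changing the lengths.} For each $w$, the expression $|w|_k-|w'|_{k'}$ is a linear form in $(k,k')$ with integer coefficients. Two such forms that agree at $(\ell,\ell')$ agree on $V$. So for a fixed positive $(k,k')\in V$, the numbers $|w|_k-|w'|_{k'}$ again form a finite set.

Now let $x,y\in[a]$ be distinct, and put $w=x\wedge y$. Then $w'$ is a prefix of $f(x)\wedge f(y)$. By (i) and \eqref{eq:prefix}, the $\ell'$-lengths of these two words differ by at most $2C$, so they differ by a bounded number of letters. It follows that
$$|f(x)\wedge f(y)|_{k'}-|x\wedge y|_k$$
is bounded. Thus $f$ is a bi-Lipschitz map from $([a],d_k)$ onto a clopen subset of $(\Sigma',d_{k'})$.
\end{proof}

\section{Entropy identities are finite in number}\label{sec:finite}

In this section we prove Theorem \ref{thm:main} and the first part of Theorem \ref{thm:dust}. For a subspace $V\subseteq L\times L'$, let $V^+$ be its set of positive vectors. This is an open convex cone in $V$.

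\begin{dfn}
A subspace $V\subseteq L\times L'$ is \emph{isentropic} if it is defined over $\Q$, the cone $V^+$ is nonempty, and $h(k)=h'(k')$ for all $(k,k')\in V^+$.
\end{dfn}

\subsection{Maximal isentropic subspaces}

\begin{lem}\label{lem:hyperplanes}
Let $W\subseteq L\times L'$ be defined over $\Q$, with $W^+\neq\emptyset$. If $W$ is not isentropic, then the rational points $(k,k')\in W^+$ with $h(k)=h'(k')$ lie in finitely many rational hyperplanes of $W$.
\end{lem}

\begin{proof}
Choose a basis for the lattice of integer points of $W$. Write $u\in\R^d$ for the coordinates of $(k,k')\in W$, and put $e^{-u}=(e^{-u_1},\dots,e^{-u_d})$. The nonzero entries of $M(k)$ and $M'(k')$ are Laurent monomials in $e^{-u}$. So there are Laurent polynomials $Z,Z'$ with integer coefficients such that
$$Z(e^{-u})=\det\big(I-M(k)\big),\qquad Z'(e^{-u})=\det\big(I-M'(k')\big).$$
Both are nonzero, since they tend to $1$ along rays in $W^+$.

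The analytic function $Z(e^{-h(k)u})$ vanishes identically on the connected open set $W^+$. Hence $Z$ has an irreducible factor $P\in\Q[x_1^{\pm1},\dots,x_d^{\pm1}]$ with $P(e^{-h(k)u})=0$ on $W^+$. In the same way, $Z'$ has an irreducible factor $P'$ with $P'(e^{-h'(k')u})=0$ on $W^+$.

Suppose that $P$ and $P'$ differ by a unit. Then $Z'(e^{-h(k)u})=0$ on $W^+$, so $1$ is an eigenvalue of $M'(h(k)k')$. Thus $\rho'(h(k)k')\geq1$, which means that $h(k)\leq h'(k')$. By symmetry equality holds, and $W$ is isentropic, contrary to assumption.

So, after multiplication by monomials, $P$ and $P'$ are coprime polynomials. Take a rational point of $W^+$ at which the entropies agree, and scale it so that $u\in\Z^d$. Put $\tau=e^{-h(k)}\in(0,1)$. Both $P$ and $P'$ vanish at $(\tau^{u_1},\dots,\tau^{u_d})$, and Theorem \ref{thm:BZ} places $u$ on one of finitely many rational hyperplanes.
\end{proof}

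We now descend on dimension, as Filaseta, Granville and Schinzel \cite{FGS} do in computing greatest common divisors of sparse polynomials.

\begin{prop}\label{prop:finite}
There are finitely many isentropic subspaces $V_j\subseteq L\times L'$ such that every isentropic subspace is contained in one of them.
\end{prop}

\begin{proof}
We prove the same statement for the isentropic subspaces of an arbitrary rational subspace $W$, by induction on $\dim W$. If $W^+$ is empty there are none, and if $W$ is isentropic we take $W$ itself. Otherwise, let $W_1,\dots,W_n$ be the hyperplanes from Lemma \ref{lem:hyperplanes}, and let $V\subseteq W$ be isentropic. The rational points of $V^+$ lie in $\bigcup W_i$, and they are dense in a nonempty open subset of $V$. So $V$ lies in a single $W_i$, and the inductive hypothesis applies.
\end{proof}

\subsection{Isentropic subspaces are graphs of linear maps}

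So far the systems were arbitrary. From now on they are of the two kinds described in Section \ref{sec:background}.

\begin{lem}\label{lem:injective}
If $V$ is isentropic, then its projections to $L$ and to $L'$ are injective.
\end{lem}

\begin{proof}
By symmetry it suffices to show that $(v,0)\in V$ implies $v=0$. Choose $(k,k')\in V^+$ with entropy $1$. For small $t$ we have $h(k+tv)=h'(k')=1$, that is, $\rho(k+tv)=1$. By analyticity, $\rho(k+tv)=1$ for all real $t$.

Call a word \emph{closed} if its first letter may follow its last. For a closed word $w$ with $n$ letters,
$$1=\rho(k+tv)^n\geq e^{-|w|_k-t|w|_v}\qquad\text{for all }t\in\R.$$
Therefore $|w|_v=0$. In a full shift every letter is a closed word, so $v=0$.

For a graph, let $a$ be an oriented edge. Pick distinct oriented edges $b,c\neq a$ leaving its initial vertex. By irreducibility there is a word $\alpha$ that begins with $b$ and ends with $\bar c$. Construct $\beta$ from $\bar a$ in the same way. The words $\alpha$, $\beta$ and $\alpha a\beta\bar a$ are all closed, so
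$$2v_a=|\alpha a\beta\bar a|_v-|\alpha|_v-|\beta|_v=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and of the first part of Theorem \ref{thm:dust}]
By Lemma \ref{lem:injective}, each $V_j$ from Proposition \ref{prop:finite} is the graph of an injective linear map $\Phi_j:D_j\to L'$, with $D_j$ and $\Phi_j$ defined over $\Q$.

If $\ell$ and $\ell'$ are equivalent, then the smallest rational subspace containing $(\ell,\ell')$ is isentropic, by Proposition \ref{prop:deform}. If $\ell$ and $\ell'$ are rational with equal entropy, then the line through $(\ell,\ell')$ is isentropic, by homogeneity. In either case $(\ell,\ell')$ lies in some $V_j$.
\end{proof}

\begin{rmk}
The constant $B$ in Theorem \ref{thm:BZ} is effective \cite{ALS,AAS}, so the list $\{\Phi_j\}$ can in principle be computed.
\end{rmk}

\section{Recovering a graph from its entropy function}\label{sec:rigid}

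This section proves Theorem \ref{thm:rigid} and completes the proof of Theorem \ref{thm:dust}. The task is to identify the maps $\Phi_j$ that are defined on the whole space.

\begin{prop}\label{prop:iso}
Let $G,G'$ be trivalent graphs, and let $\Phi:\R^E\to\R^{E'}$ be a linear isomorphism whose graph is isentropic. Then $\Phi$ is induced by an isomorphism $G\to G'$.
\end{prop}

We will parametrize the hypersurface $\mathcal H:=\{h=1\}$ by its normal vectors, and read off $G$ from the singularities of the parametrization. The formula below comes from the variational principle for Markov chains, and is of the type studied by Kapranov \cite{Ka}. We verify directly what we need.

\subsection{The dual of the entropy function}

Let $G$ be trivalent, and let $w\in\R^E$. A \emph{turn} is an unordered pair of distinct oriented edges leaving the same vertex. If $b,c,d$ are the three oriented edges leaving a vertex, put
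$$t_{bc}(w):=\tfrac12(w_b+w_c-w_d),\qquad\text{so that}\qquad w_b=t_{bc}+t_{bd}.$$
Let $\mathcal C$ be the open cone on which all these forms are positive, and define $S:\mathcal C\to\R$ by
$$S(w):=\sum_{e\in E}w_e\log w_e-\sum_{\text{turns }\{b,c\}}t_{bc}\log t_{bc}.$$
Since $\sum w_e=\sum t_{bc}$, the function $S$ is homogeneous of degree one. In particular $S(w)=\langle w,\nabla S(w)\rangle$.

\begin{lem}\label{lem:dual}
A positive vector $\ell$ lies on $\mathcal H$ if and only if $\ell=\nabla S(w)$ for some $w\in\mathcal C$. In that case $w$ is normal to $\mathcal H$ at $\ell$.
\end{lem}

\begin{proof}
For $w\in\mathcal C$, the numbers $\theta_b:=\sqrt{t_{bc}t_{bd}/t_{cd}}$ are the unique positive solution of the equations $t_{bc}=\theta_b\theta_c$. Differentiating $S$, we see that $\ell=\nabla S(w)$ means
\begin{equation}\label{eq:gradient}
w_a=e^{\ell_a}\theta_a\theta_{\bar a}\qquad\text{for all oriented edges }a.
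\end{equation}

Assume \eqref{eq:gradient}. If $b,c$ are the two letters that may follow $a$, put $\pi_a:=\theta_b+\theta_c$. Then $w_a=\theta_{\bar a}\pi_a$, and hence $e^{-\ell_a}\pi_a=\theta_a$. This gives $M(\ell)\pi=\pi$, so $h(\ell)=1$. Since $b$ may follow $a$ exactly when $\bar a$ may follow $\bar b$, the vector $(\theta_{\bar a})_a$ is a left eigenvector of $M(\ell)$ with eigenvalue $1$. The differential of $\rho|_{\R^E}$ at $\ell$ is therefore a nonzero multiple of
$$\sum_{a\in\A}\theta_{\bar a}\pi_a\,d\ell_a=2\sum_{e\in E}w_e\,d\ell_e.$$
So $w$ is normal to $\mathcal H$.

Conversely, suppose $h(\ell)=1$ and take $\pi>0$ with $M(\ell)\pi=\pi$. Put $\theta_a:=e^{-\ell_a}\pi_a$, and define $w$ by \eqref{eq:gradient}. At each vertex we have $w_b=\theta_b\pi_{\bar b}=\theta_b(\theta_c+\theta_d)$. Hence $t_{bc}=\theta_b\theta_c$, so $w\in\mathcal C$ and $\ell=\nabla S(w)$.
\end{proof}

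Let $\Phi$ be as in Proposition \ref{prop:iso}. Consider the vectors $w'\in\mathcal C'$ for which $\ell':=\nabla S'(w')$ and $\ell:=\Phi^{-1}\ell'$ are both positive. They form a nonempty open set, by Lemma \ref{lem:dual}. For such $w'$, the map $\Phi$ carries $\mathcal H$ near $\ell$ onto $\mathcal H'$ near $\ell'$. So $\Phi^Tw'$ is normal to $\mathcal H$ at $\ell$, and $\langle\Phi^Tw',\ell\rangle=\langle w',\ell'\rangle>0$. By Lemma \ref{lem:dual} and homogeneity, $\Phi^Tw'\in\mathcal C$ and $\nabla S(\Phi^Tw')=\ell$. Consequently
\begin{equation}\label{eq:dual}
S(\Phi^Tw')=\langle\Phi^Tw',\ell\rangle=\langle w',\ell'\rangle=S'(w')
\end{equation}
on a nonempty open set.

\subsection{Net forms}

Consider any function $\sum_i\epsilon_iu_i\log u_i$, where $\epsilon_i=\pm1$ and the $u_i$ are linear forms that are positive on an open set. Group the $u_i$ into classes of proportional forms, and add up the $\epsilon_iu_i$ in each class. Call the nonzero sums the \emph{net forms}. The Hessian of the function is
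$$\sum_{\text{net forms }n}\frac{dn\otimes dn}{n}.$$
This is a rational function whose terms have poles along distinct hyperplanes. So the net forms are determined by the restriction of the function to any open set.

For $S$, let $\mathcal P$ be the set of net forms that are positive on $\mathcal C$, and let $\mathcal T$ be the set of negatives of the others. By \eqref{eq:dual}, composition with $\Phi^T$ maps $\mathcal P$ onto $\mathcal P'$ and $\mathcal T$ onto $\mathcal T'$.

\subsection{Reconstructing the graph}

From now on we identify an unoriented edge with its coordinate form on $\R^E$. There are two kinds of vertices.
\begin{itemize}
\item An \emph{ordinary} vertex meets three distinct edges $a,b,c$. Its turns give the form $\frac12(a+b-c)$ and its two permutations.
\item A \emph{loop} vertex meets a loop $a$ and one more edge $c$, which we call a \emph{stem}. Its turns give the forms $a-\frac12c$, $\frac12c$ and $\frac12c$.
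\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
The graphs have the same number of edges, and hence the same rank. Suppose first that the rank is at least $3$. Then distinct vertices meet distinct sets of edges, and each stem has one ordinary endpoint. The two forms $\frac12c$ cancel the stem $c$, and no other forms are proportional. Thus $\mathcal P$ consists of the edges that are not stems, and $\mathcal T$ consists of the turn forms other than halves of stems.

\smallskip
\emph{Claim: a linear form is a stem if and only if it can be written both as $2(p-t)$ and as $t_1+t_2$, with $p\in\mathcal P$, with $t,t_1,t_2\in\mathcal T$, and with $t_1\neq t_2$.}
\smallskip

For a stem, the first expression comes from its loop endpoint and the second from its ordinary endpoint. Conversely, suppose
$$2p=2t+t_1+t_2.$$
Write $2t=a+b-c$, where $c$ is not a loop, and $a=b$ exactly when $t$ comes from a loop vertex. Every form in $\mathcal T$ has coefficient $0$ or $\pm\frac12$ at $c$. Comparing coefficients at $c$, we find that $t_1$ and $t_2$ both have coefficient $\frac12$ there. So they come from ordinary vertices, say $t_i=\frac12(c+a_i-b_i)$, and
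$$2p-a-b=\tfrac12(a_1+a_2-b_1-b_2).$$
All coefficients on the right are at most $1$, so $p$ is $a$ or $b$; say $p=a$. If $a\neq b$, then $a_1=a_2=a$ and $b_1=b_2=b$, contradicting $t_1\neq t_2$. Hence $a=b$, and $2(p-t)=c$ is a stem. This proves the claim.

So $\mathcal P$ and $\mathcal T$ determine the set of all coordinate forms, and $\Phi$ is induced by a bijection $E\to E'$. The supports of the forms in $\mathcal T$ are exactly the sets of edges meeting at a vertex, and a coefficient equal to $1$ marks a loop. The bijection respects these data, so it comes from an isomorphism of graphs.

In rank $2$ there are two trivalent graphs. For the theta graph, $\mathcal P$ consists of the three edges, and every permutation of them comes from an automorphism. For the barbell with loops $a,b$ and stem $c$, we have
$$\mathcal P=\{a,b\},\qquad\mathcal T=\{a-\tfrac12c,\ b-\tfrac12c,\ c\}.$$
The size of $\mathcal P$ tells the two graphs apart. In the barbell, $c$ is the only element of $\mathcal T$ of the form $2(p-t)$. So $\Phi$ matches loops with loops and stem with stem, and again comes from an isomorphism.
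\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take the maps $\Phi_j$ of Section \ref{sec:finite} for $G$ and each of the finitely many graphs $G'$ of rank $\leq r$. For each proper subspace among the $D_j$, choose a rational hyperplane containing it. If $\ell$ avoids these hyperplanes, then $\ell'=\Phi_j(\ell)$ for some $j$ with $D_j=\R^E$. Since $\Phi_j$ is injective, $G'$ has at least $3r-3$ edges. So $G'$ is trivalent of rank $r$, and $\Phi_j$ is an isomorphism. By Proposition \ref{prop:iso}, some isomorphism $G\to G'$ carries $\ell$ to $\ell'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:dust}]
If $m'\leq m$ and $D_j=\R^m$, then $m'=m$ by injectivity. For the full shift, $\mathcal H$ is given by $\sum e^{-\ell_i}=1$. Lemma \ref{lem:dual} is then immediate for the function
$$S(w)=\Big(\sum w_i\Big)\log\Big(\sum w_i\Big)-\sum w_i\log w_i$$
on the positive orthant, and \eqref{eq:dual} follows as before. Here $\mathcal T$ is the set of coordinate forms, so $\Phi_j$ permutes the coordinates. (This last step also follows from the full rank theorem of \cite{RRW}, for the maps that arise from equivalent pairs with independent ratios.)
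\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The bound $N(r)$ must grow with $r$. The $(2^k+1)$-regular tree with edges of length $k$ covers a graph of rank $2^k$. Its boundary is bi-Lipschitz equivalent to the binary shift with unit lengths, so all these trees are almost-isometric.

There are also analogues of the equal area examples of \cite{LSL}. Take six vertices and five perfect matchings of them, with the last two matchings forming a hexagon. Give the edges of the five matchings lengths $1,1,3,3,3$. Form $G_1$ by replacing the first matching with two tripods having legs of length $1$, one leg ending at each vertex. Form $G_2$ by replacing instead the third matching with two tripods having legs of length $2$. Both graphs have rank $11$ and total length $36$. Their universal covers are not isometric, since only $G_2$ has edges of length $2$.

To compute the entropy, let $z_i$ be the sum of $e^{-h\cdot\mathrm{length}}$ over the paths that leave one of the six vertices in the $i$th direction and stop at the next such vertex. The eigenvector equation reduces to $\sum z_i/(1+z_i)=1$. In both graphs, $h=\log2$ gives $z=(\frac12,\frac12,\frac18,\frac18,\frac18)$, which is a solution. Since the edge lengths and $e^h$ are integers, a theorem of Xi and Xiong \cite[Theorem 2]{XX2} shows that the boundaries are bi-Lipschitz equivalent. So the two trees are almost-isometric. In contrast to surfaces, Corollary \ref{cor:finite} says that such examples never fill out a continuous family of pairwise almost-isometric trees.

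Two questions remain. By Proposition \ref{prop:deform}, the equivalent pairs form a union of rational cones inside the finitely many subspaces $V_j$.

\begin{prob}
Determine which rational cones occur. In particular, find the list $\{\Phi_j\}$ and the almost-isometric pairs explicitly in rank $2$.
\end{prob}

Our proof of Theorem \ref{thm:rigid} uses the bound on the rank of $G'$. Without it, finite covers show that one can only hope to recover the tree.

\begin{prob}
Suppose the edge lengths of $(G,\ell)$ are linearly independent over $\Q$. Is every periodic tree that is almost-isometric to $T(G,\ell)$ isometric to it?
\end{prob}

\end{document}
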